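\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\uI}{\underline{\mathcal I}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\title[Bubbling and the Serre construction]{Bubbling of rank two bundles via the Serre construction}
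\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that a family of rank two bundles over a surface which forms a singularity $\cO\oplus\cI$ can be made fertile by elementary modifications. The Serre construction encodes the family by a curve and a linear functional. The modifications along the two factors multiply and divide the functional by the parameter, and one order of vanishing decides whether the family is barren, fertile or a cone. Two of the detailed assertions in the original theorem are false as stated. We give counterexamples, and we prove that both assertions hold after preliminary modifications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a sequence of ASD connections concentrates at a point, a suitable rescaling produces an instanton on $\mathbb R^4$. By Donaldson \cite{Donaldson}, framed instantons correspond to holomorphic bundles on $\PP^2$ trivialized along a line. Chen \cite{Chen} turned this into an algebraic model of bubbling, which we recall first.

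Let $B$ be a ball around the origin of $\CC^3$, with coordinates $x,y,z$, and let $B_0=B\cap\{z=0\}$. All statements concern germs at the origin, so $B$ is shrunk when needed. A \emph{family} is a rank two reflexive sheaf $\cE$ on $B$ which is locally free outside $0$. It \emph{forms the singularity} $\cO_{B_0}\oplus\cI$ if
$$
\cE|_{B_0}\cong\cO_{B_0}\oplus\cI .
$$
Throughout, $\cI$ is an ideal sheaf of finite colength $k\geq1$ whose only zero is the origin. If $\cL\subset\cE|_{B_0}$ is a saturated subsheaf of rank one, the \emph{elementary modification along} $\cL$ is the kernel of $\cE\to\cE|_{B_0}/\cL$. It is again a family.

Let $p:\hB\to B$ be the blow-up of the origin, $\PP^2$ its exceptional divisor, $\hB_0$ the strict transform of $B_0$, and $\PP^1=\PP^2\cap\hB_0$. An \emph{extension} of $\cE$ is a reflexive sheaf $\hE$ on $\hB$ which agrees with $p^*\cE$ outside $\PP^2$. It is \emph{trivial at infinity} if $\hE|_{\PP^1}\cong\cO_{\PP^1}^{\oplus2}$. A family with no such extension is \emph{barren}. A family with such an extension is a \emph{cone family} if $(\hE|_{\PP^2})^{**}$ is trivial, and is \emph{fertile} otherwise. The sheaf $\hE|_{\PP^2}$ is then called its \emph{cone} or its \emph{bubble}, respectively. Semistability always refers to the slope.

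Our subject is the existence theorem for fertile families, \cite[Theorem 1.3]{Chen}. The argument given there starts from the semistable extensions of Chen and Sun \cite{ChenSun}. It characterizes triviality at infinity by the discriminant \cite[Theorem 1.1]{Chen} and shows that the discriminant is monotone under modifications. Further arguments show that the singularity is preserved and that the process stops. We use none of these steps. Instead we write down the only possible extension that is trivial at infinity, and see when it exists.

\subsection*{Main results}
Call a section $s$ of $\cE$ \emph{admissible} if $s|_{B_0}$ generates a direct summand $\cO_{B_0}$ of $\cE|_{B_0}$. Such a section vanishes on a curve. Call it \emph{transverse} if, in addition, no branch of this curve is tangent to $B_0$.

\begin{thm}\label{Main}
Let $\cE$ be any family forming the singularity $\cO_{B_0}\oplus\cI$. Finitely many elementary modifications turn $\cE$ into a fertile family which forms the same singularity and has a strictly semistable bubble. In detail:
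\begin{enumerate}
\item Let $\cE=\cE_0,\cE_1,\dots$ be successive modifications along arbitrarily chosen $\cO_{B_0}$ factors. They all form the same singularity. Every member that follows a non-barren one is a cone family, so at most one member is fertile. All the cones are isomorphic to
$$
\cO_{\PP^2}\oplus\uI
$$
for a single ideal sheaf $\uI$ of colength $k$. The sequence has a non-barren member if and only if $\cE_k$ has a transverse section, and then $\cE_k$ is non-barren.

\item If $\cE$ is a cone family, its cone has the form $\cO_{\PP^2}\oplus\uI$. Successive modifications along arbitrarily chosen $\cI$ factors reach a fertile family in finitely many steps, and the singularity is unchanged at each step. The bubble lies in an exact sequence
$$
0\to\cO_{\PP^2}\to\hE|_{\PP^2}\to\uI\to0
$$
with the same $\uI$.

\item Finitely many elementary modifications turn $\cE$ into its pull-back $\cE'$ under $z\mapsto z^{k+1}$, which forms the same singularity. Every sequence as in $(1)$ starting from $\cE'$ consists of cone families from step $k+1$ on, and its ideal $\uI$ defines a subscheme supported at $[0,0,1]$.
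\end{enumerate}
\end{thm}

\begin{rmk}
\leavevmode
\begin{itemize}
\item The statement of \cite[Theorem 1.3(1)]{Chen} makes two further claims for the original family $\cE$: that modifications along $\cO_{B_0}$ always lead to cone families, and that $\uI$ is always supported at $[0,0,1]$. \emph{Both claims are false in that generality} (Examples \ref{Tangent} and \ref{TwoPoints}). We prove them after the preliminary step (3). Every other assertion of that theorem is proved for the original family with no added hypothesis.

\item The modifications in (3) are not all along the two factors, and the intermediate families may form other singularities. Example \ref{Tangent} shows that modifications along the two factors do not suffice. One can also regard (3) simply as a base change.

\item The extensions we construct are semistable of degree zero on $\PP^2$. They are therefore the ones called the semistable extensions in \cite{Chen}.
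\end{itemize}
\end{rmk}

The proof rests on the Serre construction, in the form given for reflexive sheaves by Hartshorne \cite[Theorem 4.1]{Hartshorne}. The admissible section, the flatness of its zero curve and its lift to $\hB$ already occur in \cite[Lemmas 3.2 and 3.7]{Chen}. What we add is to keep track of the extension class. This class acquires a double pole on the blow-up, a fact that appears in the construction of tree bundles of charge two by Markushevich, Tikhomirov and Trautmann \cite[Section 8]{MTT}. The freeness statement in Lemma \ref{Connect}, needed only for (3), is a special case of a theorem of Gabber \cite{Gabber}, reproved by Swan \cite{Swan}. We prove directly the cases of these results that we use.

Section \ref{Bubbles} gives the criterion for a family to be barren, fertile or a cone. Section \ref{Formation} deduces Theorem \ref{Main}, and Section \ref{Examples} contains the counterexamples.

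\section{Bubbles and extension classes}\label{Bubbles}

Put $A=\CC\{z\}$ and $\cO=\cO_B$. The functions $u=x/z$, $v=y/z$ and $z$ are coordinates on $\hB\setminus\hB_0$, and there $\PP^2$ is given by $z=0$. We use two standard facts about smooth threefolds \cite[Section 1]{Hartshorne}. A coherent sheaf is reflexive if and only if it is locally free outside a discrete set and has depth at least two at every point. The restriction of a reflexive sheaf to a smooth surface is torsion free.

\begin{lem}\label{Serre}
Let $(X,T,a,b)$ be $(B,B_0,x,y)$ or $(\hB,\PP^2,u,v)$. Let $Y\subset X$ be a closed curve in the chart $(a,b,z)$ whose ring of functions $N$ is a finite free $A$-module.
\begin{enumerate}
\item Classes of sequences $0\to\cO_X\to\cF\to\cI_Y\to0$ correspond to functionals:
$$
\Ext^1(\cI_Y,\cO_X)=H^0(\sExt^1(\cI_Y,\cO_X))\cong\Hom_A(N,A).
$$
Over $z\neq0$, a class with functional $\lambda$ in the coordinates $x,y$ has functional $z^{-2}\lambda$ in the coordinates $u,v$.
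\item Such a sequence restricts to an exact sequence
$$
0\to\cO_T\to\cF|_T\to\cI_{Y\cap T}\to0,
$$
which splits if and only if the functional is divisible by $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality holds because $\mathcal{H}om(\cI_Y,\cO_X)=\cO_X$ has no higher cohomology. Next, $\sExt^1(\cI_Y,\cO_X)=\sExt^2(\cO_Y,\cO_X)$. In the chart, the Koszul complex of
$$
a\otimes1-1\otimes a,\qquad b\otimes1-1\otimes b
$$
on $\cO_X\otimes_AN$ is a free resolution of $\cO_Y$. Its dual is the Koszul complex of the same elements on $\cO_X\otimes_A\Hom_A(N,A)$, whose last cohomology is $\Hom_A(N,A)$. Passing from $u,v$ to $x,y$ multiplies both elements by $z$, and so multiplies the functional by $z^2$.

(2) The restriction has the stated form because $\cI_Y$ and $\cO_Y$ have no $z$-torsion. It splits exactly when the class maps to zero in $\Ext^1_X(\cI_Y,\cO_T)$. Multiples of $z$ map to zero, since $z\cO_T=0$. Conversely, $0\to\cO_X\xrightarrow{z}\cO_X\to\cO_T\to0$ is exact near $Y$. Hence a class that maps to zero is divisible by $z$ at each of the finitely many points of $Y\cap T$, and so is its functional.
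\end{proof}

Now let $\cE$ form the singularity $\cO_{B_0}\oplus\cI$. A section $s$ is admissible exactly when $\pi(s)=1$ for some $\pi:\cE\to\cO_{B_0}$.

\begin{lem}\label{Curve}
Let $s$ be admissible.
\begin{enumerate}
\item $\pi(s)$ is a unit for every surjection $\pi:\cE\to\cO_{B_0}$.
\item There is an exact sequence
\begin{equation}\label{Down}
0\to\cO\xrightarrow{s}\cE\to\cI_C\to0,
\end{equation}
where the ring $M$ of the curve $C$ is free of rank $k$ over $A$, and $M/zM=\cO_{B_0}/\cI$. Its functional $\lambda:M\to A$ is nonzero and divisible by $z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Hartogs' theorem, every map $\cI\to\cO_{B_0}$ is multiplication by a function, so its values vanish at $0$. Thus, in a fixed splitting $\cO_{B_0}\oplus\cI$, a section is admissible exactly when its first component is a unit, and $\pi$ is onto exactly when its first component is a unit. This gives (1).

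Trivialize $\det\cE$. The section $s$ has no zero on $B_0\setminus0$, so it vanishes on no divisor. Hence $s\wedge\cdot:\cE\to\cO$ has kernel $\cO s$. Let $\cI_C$ be its image. On $B_0$, this map sends $\cI_C/z\cI_C=\cE|_{B_0}/\cO_{B_0}s$ isomorphically onto $\cI\subset\cO_{B_0}$. So $z$ is not a zero divisor in $M=\cO/\cI_C$, and $M/zM=\cO_{B_0}/\cI$. By Weierstrass preparation $M$ is finite over $A$, hence free of rank $k$. Finally, $\lambda\neq0$ because $\cO\oplus\cI_C$ is not reflexive, and $z$ divides $\lambda$ because \eqref{Down} splits on $B_0$.
\end{proof}

The section $s$ is transverse exactly when the strict transform $\hC$ of $C$ misses $\PP^1$. Suppose this holds. The ring $\hM$ of $\hC$ is finite over $M$ and satisfies $M\subset\hM\subset M[1/z]$, so it is also free of rank $k$ over $A$. Thus $\hC\cap\PP^2$ is a subscheme of length $k$ in the $(u,v)$-plane, supported at the tangent directions of $C$. Let $\uI\subset\cO_{\PP^2}$ be its ideal.

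\begin{defi}
For a transverse section $s$, extend $\lambda$ linearly to $M[1/z]$, and define the integer $\nu=\nu(\cE,s)$ by
$$
z^{-2}\lambda(\hM)=z^{\nu}A .
$$
\end{defi}

A different trivialization of $\det\cE$ changes $\lambda$ by a unit of $M$, and so gives the same $\nu$. The algebra $\hM/z\hM$ has dimension $k$ and is generated by $u,v$, so the monomials $u^iv^j$ with $i+j<k$ span it. By Nakayama's lemma they span $\hM$, whence $z^{k-1}\hM\subset M$. Since $\lambda(M)\subset zA$, we get
\begin{equation}\label{Bound}
\nu\geq-k.
\end{equation}

\begin{prop}\label{Criterion}
Let $s$ be any admissible section of $\cE$. Then $\cE$ is non-barren if and only if $s$ is transverse and $\nu\geq0$. In that case the extension $\hE$ that is trivial at infinity is unique, and $\hE|_{\PP^2}$ is strictly semistable and lies in an exact sequence
\begin{equation}\label{Plane}
0\to\cO_{\PP^2}\to\hE|_{\PP^2}\to\uI\to0 .
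\end{equation}
If $\nu=0$, then $\cE$ is fertile. If $\nu>0$, then $\cE$ is a cone family with cone $\cO_{\PP^2}\oplus\uI$.
\end{prop}

\begin{proof}
Suppose $s$ is transverse and $\nu\geq0$. By Lemma \ref{Serre}, the functional $z^{-2}\lambda:\hM\to A$ defines a sequence
\begin{equation}\label{Up}
0\to\cO_{\hB}\to\hE\to\cI_{\hC}\to0 .
\end{equation}
On $B\setminus0$, it gives the same section of $\sExt^1$ as \eqref{Down}. Since $H^1(B\setminus0,\cO)=0$, the two sequences are isomorphic there. So $\hE$ is locally free outside the finite set $\hC\cap\PP^2$. It has depth at least two because $\cI_{\hC}$ does, so it is reflexive. Its restriction to $\PP^1$ is an extension of $\cO_{\PP^1}$ by $\cO_{\PP^1}$, hence trivial.

Conversely, let $\hE$ be any extension that is trivial at infinity. By Nakayama's lemma it is locally free near $\PP^1$. Choose $\pi:\cE\to\cO_{B_0}$ with $\pi(s)=1$. Outside $\PP^2$, we view $s$ as a section of $\hE$, and $\pi$ as a section of $(\hE|_{\hB_0})^*$. Both are meromorphic. Indeed, the direct images of these two sheaves under $p$ are coherent and have finite colength in their double duals, to which $s$ and $\pi$ extend by Hartogs' theorem.

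A pole of order $m>0$ would give a nonzero section of $\cO_{\PP^1}(-m)^{\oplus2}$ in the case of $\pi$, which is impossible. In the case of $s$, it would give a nonzero section of the torsion free sheaf $\hE|_{\PP^2}\otimes\cO_{\PP^2}(-m)$. Divide this section by the equation of $\PP^1$ as often as possible, and restrict to $\PP^1$. The result is a nonzero section of $\cO_{\PP^1}(-m')^{\oplus2}$ with $m'\geq m$, which is again impossible. So $s$ and $\pi$ are holomorphic, and $\pi(s)=1$ shows that $s$ has no zero on $\hB_0$.

Since $\det\hE$ has degree zero on $\PP^1$, the trivialization of $\det\cE$ extends to it. As $s$ vanishes on no divisor, $s\wedge\cdot$ identifies $\hE/\cO_{\hB}s$ with an ideal $\cI_Y$. The subspace $Y$ equals $C$ outside $\PP^2$. It misses the line $\PP^1$, so $Y\cap\PP^2$ is finite. It has no isolated or embedded points, because $\hE$, and hence $\cI_Y$, has depth at least two. Therefore $Y=\hC$, the section $s$ is transverse, and $\hE$ lies in a sequence \eqref{Up}. By Lemma \ref{Serre}(1), its functional $\hM\to A$ is $z^{-2}\lambda$. This proves that $\nu\geq0$ and that $\hE$ is unique.

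By Lemma \ref{Serre}(2), the sequence \eqref{Up} restricts to \eqref{Plane}, which splits if and only if $\nu>0$. The two ends of \eqref{Plane} are torsion free of rank one and degree zero, so the middle term is strictly semistable. If \eqref{Plane} splits, then $(\hE|_{\PP^2})^{**}$ is trivial. Conversely, if this bundle is trivial, then $s|_{\PP^2}$ is a nonzero constant section of it, and a constant projection splits \eqref{Plane}.
\end{proof}

\section{Families forming the singularity \texorpdfstring{$\cO\oplus\cI$}{O+I}}\label{Formation}

In this section we prove Theorem \ref{Main}. The modifications along $\cO_{B_0}$ factors are the sheaves $\cE^+=\cO s+z\cE$ with $s$ admissible. The modifications along $\cI$ factors are the kernels $\cE^-$ of surjections $\pi:\cE\to\cO_{B_0}$.

\begin{lem}\label{Shift}
Let $s$ be admissible, with curve $C$ and functional $\lambda$.
\begin{enumerate}
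\item The family $\cE^+=\cO s+z\cE$ forms the same singularity as $\cE$. It has the admissible section $s$, with curve $C$ and functional $z\lambda$. Every admissible section $s'$ of $\cE^+$ is admissible for $\cE$, and $\cE^+=\cO s'+z\cE$.
\item The section $zs$ of any $\cE^-$ has curve $C$ and functional $\lambda/z$. If $z^2$ divides $\lambda$, then $\cE^-$ forms the same singularity as $\cE$, and $zs$ is admissible for it.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:\cE\to\cO_{B_0}$ be any surjection. By Lemma \ref{Curve}(1), we may scale it so that $\pi(s)=1$.

(1) The sheaf $\cE^+$ is the preimage of $z\cI_C$ in \eqref{Down}. It is therefore the pull-back of \eqref{Down} along $z:\cI_C\to\cI_C$, and has functional $z\lambda$. By Lemma \ref{Serre}(2), $\cE^+|_{B_0}\cong\cO_{B_0}s\oplus\cI$. The restriction of $\pi$ to $\cE^+$ is onto, so $\pi(s')$ is a unit by Lemma \ref{Curve}(1). Hence $s'$ is a unit multiple of $s$ modulo $z\cE$.

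(2) For $\cE^-=\ker\pi$ we have $\cE^-\cap\cO s=\cO zs$ and $\cE^-+\cO s=\cE$. So there is an exact sequence $0\to\cO\xrightarrow{zs}\cE^-\to\cI_C\to0$, whose push-out along $z:\cO\to\cO$ is \eqref{Down}. Its functional is thus $\lambda/z$, and Lemma \ref{Serre}(2) gives the rest.
\end{proof}

\subsection{Proof of Part (1): cone families}
All the $\cE_n$ form the same singularity by Lemma \ref{Shift}(1). Fix $m\geq k$ and any admissible section $s$ of $\cE_m$. By the same lemma and descending induction, $s$ is admissible for $\cE_0,\dots,\cE_m$, and $\cE_{n+1}=\cO s+z\cE_n$ for $n<m$. So these families have the same curve, and their functionals are $z^n\lambda$.

Now apply Proposition \ref{Criterion}. If $s$ is not transverse, then $\cE_0,\dots,\cE_m$ are all barren. If $s$ is transverse, put $n_0=-\nu(\cE,s)$, so that
$$
\nu(\cE_n,s)=n-n_0\qquad(0\leq n\leq m).
$$
Then $\cE_n$ is barren for $n<n_0$, fertile for $n=n_0$, and a cone family with cone $\cO_{\PP^2}\oplus\uI$ for $n>n_0$. The ideal $\uI$ depends only on the curve, and $n_0\leq k$ by \eqref{Bound}. Since $m$ and $s$ were arbitrary, (1) follows. \qed

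\subsection{Proof of Part (2): fertile families}
Let $s$ be an admissible section of a cone family $\cE$. By Proposition \ref{Criterion}, it is transverse, $\nu>0$, and the cone is $\cO_{\PP^2}\oplus\uI$. As $\lambda(M)\subset\lambda(\hM)\subset z^2A$, Lemma \ref{Shift}(2) shows that any $\cE^-$ forms the same singularity, has the same curve, and satisfies
$$
\nu(\cE^-,zs)=\nu-1 .
$$
After exactly $\nu$ steps this number is zero. By Proposition \ref{Criterion}, the family is then fertile, and its bubble is strictly semistable and lies in \eqref{Plane}. \qed

\subsection{Proof of Part (3): arbitrary families}
The map $z\mapsto z^{k+1}$ is flat and is the identity on $B_0$. Hence the pull-back $\cE'$ is a family forming the same singularity as $\cE$.

\begin{lem}\label{Vertical}
Let $C'$ be the curve of any admissible section of $\cE'$. Then every branch of $C'$ is tangent to the $z$-axis.
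\end{lem}

\begin{proof}
View the elements of $\cI$ as functions independent of $z$. Restriction to $B_0$ shows that the wedge of any two sections of $\cE$ lies in the ideal $(\cI,z)$. So the wedge of any two sections of $\cE'$ lies in $(\cI,z^{k+1})$, and
$$
(\cI_{C'},z^{k+1})\subset(\cI,z^{k+1}).
$$
Both ideals have colength $k(k+1)$, the first by Lemma \ref{Curve}(2), so they are equal. Since $x^k,y^k\in\cI$, it follows that $|x|^k+|y|^k=O(|z|^{k+1})$ on $C'$.
\end{proof}

Thus every admissible section of $\cE'$ is transverse, and its ideal $\uI$ vanishes only at $[0,0,1]$. The proof of Part (1) now gives the second sentence of (3). The first sentence follows from the next lemma, in which sheaves are identified with their stalks at $0$.

\begin{lem}\label{Connect}
If $\cE$ forms the singularity $\cO_{B_0}\oplus\cI$, then $\cE[1/z]$ is free over $\cO[1/z]$. Up to isomorphism, any other such family $\cE'$ is obtained from $\cE$ by finitely many elementary modifications.
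\end{lem}

\begin{proof}
Let $s$ be admissible, and let $e_1,\dots,e_r$ generate $\cE$. By Sard's theorem, for general $c\in\CC^r$ the curve $C$ of the admissible section $s+z\sum c_ie_i$ is smooth where $z\neq0$. Put $K=A[1/z]$. Then $M[1/z]$ is a reduced $k$-dimensional quotient of $K[x,y]$. After a complex linear change of $x,y$, the function $y$ separates its $k$ geometric points. So $M[1/z]=K[y]/(f)$, and $x=g(y)$ in this ring, for some $f,g\in K[y]$. Weierstrass division by the characteristic polynomials of $x$ and $y$ on $M$ shows that $\cI_C$ is generated by elements of $A[x,y]$. Hence $\cI_C[1/z]=(x-g,f)$.

By \eqref{Down} and the Koszul resolution of this ideal, $\cE[1/z]$ is the quotient of $\cO[1/z]^{\oplus3}$ by one vector $(x-g,f,h)$. Only the class of $h$ modulo $(x-g,f)$ matters, so we take $h\in K[y]$. As $\cE[1/z]$ is locally free, $h$ is a unit in $K[y]/(f)$. The Euclidean algorithm in $K[y]$ now changes the vector to $(x-g,1,0)$, so the quotient is free.

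We may therefore identify $\cE'[1/z]$ with $\cE[1/z]$, in such a way that $z^n\cE\subset\cE'\subset\cE$ for some $n$. The reflexive modules $\cF_i=\cE\cap z^{i-n}\cE'$ decrease from $\cF_0=\cE$ to $\cF_n=\cE'$. Each $\cF_i/\cF_{i+1}$ embeds in $\cE'/z\cE'$, so it is torsion free on $B_0$. According as its rank is $0$, $1$ or $2$, the module $\cF_{i+1}$ is $\cF_i$, an elementary modification of $\cF_i$, or $z\cF_i\cong\cF_i$.
\end{proof}

This proves (3). For any $\cE$, Part (3) produces a cone family with the same singularity, and Part (2) turns it into a fertile family with a strictly semistable bubble. The proof of Theorem \ref{Main} is complete.

\section{Examples}\label{Examples}

We finish by showing that the two conclusions of Part (3) can fail for the original family. Write $\cE(f,g,h)$ for the sheaf with generators $e_1,e_2,e_3$ and the relation $fe_1+ge_2+he_3=0$. It is a family when the origin is the only common zero of $f,g,h$. Both examples form the singularity $\cO_{B_0}\oplus(x,y^2)$, so $k=2$.

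\begin{exam}\label{Tangent}
Let $\cE=\cE(x,\,y^2-z,\,yz)$. Up to a unit, every admissible section is $e_3+ae_1+be_2$ with $a,b\in\cO$. Its curve is
$$
x-ayz=y^2-z-byz=0 .
$$
This curve is smooth and tangent to the $y$-axis, which lies in $B_0$. So no admissible section is transverse. By the proof of Part (1), \emph{every sequence of modifications of $\cE$ along $\cO_{B_0}$ factors consists of barren families}.

Using $\cI$ factors as well does not help. By Lemma \ref{Shift}, such a modification takes $\cE_n$ back to a copy of $\cE_{n-1}$ when $n\geq1$. It takes $\cE$ to $\cE(x,y^2-z,y)$, which forms the different singularity $\cO_{B_0}\oplus(x,y)$.

The discriminant gives an independent check. With the section $e_3$ we have $\cE_n=\cE(x,y^2-z,yz^{n+1})$, whose restriction to the plane $y=0$ has colength one in its double dual. Applied to that plane, \cite[Theorem 1.1(2)]{Chen} bounds $4c_2-c_1^2$ on $\PP^2$ by $4$ for every extension. By \cite[Theorem 1.1(3)]{Chen}, triviality on our line $\PP^1$ would require the value $8$.

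The step of \cite{Chen} that fails here is Lemma 3.8, which deduces from semicontinuity that $\hC\cap\PP^2$ has length at least $k$. The fiber of $\hB$ over $z=0$ is $\PP^2+\hB_0$, and in this example $\hC$ meets each of the two components with multiplicity one.
\end{exam}

\begin{exam}\label{TwoPoints}
Let $\cE=\cE(x,\,y^2-z^2,\,z)$. The section $e_3$ vanishes on the two lines $x=0$, $y=\pm z$, so it is transverse. By the proof of Part (1), $\cE_n=\cE(x,y^2-z^2,z^{n+1})$ is a cone family for $n\geq3$. Its ideal $\uI$ defines the \emph{two} points $[0,\pm1,1]$. No choice of coordinates moves this subscheme to $[0,0,1]$.
\end{exam}

\end{document}
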